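\documentclass[12pt]{amsart}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[A short proof of the sharp frequency bound]{A short proof of the sharp frequency bound for the Ornstein-Uhlenbeck operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Colding and Minicozzi's sharp lower bound for the frequency of solutions of drift Schr\"odinger equations. The bound, with explicit constants, follows from one linear differential inequality and the monotonicity of two Wronskians.
\end{abstract}

\maketitle

\section{Introduction}

A radial function $f=f(r)$ on $\RR^n$, where $r=|x|$, determines a drift Laplacian $\cL_f\,u=\Delta u-f'(r)\,u_r$. The choice $f=\frac{r^2}{4}$ gives the Ornstein-Uhlenbeck operator $\cL$. Its eigenfunctions, the solutions of $\cL\,u=-\lambda\,u$, have two model rates of growth: the rate $r^{2\lambda}$ of the Hermite polynomials, and the much faster rate $r^{-n-2\lambda}\,\e^{r^2/4}$.

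Colding and Minicozzi, \cite{CM1}, showed that the gap between these rates persists for solutions of
\begin{align} \label{e:eq}
	\cL_f\,u+V\,u=0
\end{align}
whenever $f'\geq\frac r2$ and $V$ is bounded above. Growth is measured by the frequency $U=r\,w'/w$, where $w(r)$ is the $L^2$ norm of $\theta\mapsto u(r\theta)$ on the unit sphere. The two models have frequency $2\lambda$ and $\frac{r^2}{2}-n-2\lambda$. We give a new proof of the main theorem of \cite{CM1}:

\begin{Thm} \label{t:main}
Let $u$ solve \eqref{e:eq}, where $f'(r)\geq\frac r2$ and $\lambda=\sup V<\infty$. For all $\epsilon,\delta>0$ there is an $r_1=r_1(n,\lambda,\epsilon,\delta)>0$ with the following property. If $\bar r\geq r_1$ and $U(\bar r)\geq\delta+2\max\{0,\lambda\}$, then
\begin{align} \label{e:main}
	U(r)>\frac{r^2}{2}-n-2\,\lambda-\epsilon
	\qquad\text{for all } r\geq R(\bar r)=\e^{4/\min\{\epsilon,\delta\}}\,\bar r\,.
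\end{align}
\end{Thm}

Examples in \cite{CM1} show that both the threshold and the constant $-n-2\lambda$ are sharp. The explicit value of $R(\bar r)$ is a by-product of the proof given here.

\vskip2mm
The proof in \cite{CM1} starts from the nonlinear inequality
\begin{align} \label{e:riccati}
	r\,(\log U)'\geq\frac{r^2}{2}+2-n-U-\frac{\lambda\,r^2}{U}\,.
\end{align}
It shows that $U$ overtakes a barrier, and then uses a maximum principle to keep $U$ above it. The cases $\lambda\leq0$ and $\lambda>0$ need separate arguments. In the second, the right side of \eqref{e:riccati} is not monotone in $U$, and $U$ is followed through the ranges below and above $\sqrt\lambda\,r$ in turn. A later argument for $\lambda>0$ in \cite{CM2}, which applies to all shrinkers, also passes through two ranges and gives the weaker bound $U\geq\frac{r^2}{2}-r$.

We work with $w$ instead of $U$. This turns \eqref{e:riccati} into the linear inequality $\cL\,w\geq-\lambda\,w$, and we take the Wronskian of $w$ with a perturbation of each model. The first Wronskian gives a polynomial lower bound for $w$. That bound makes the second tend to infinity, and positivity of the second is exactly \eqref{e:main}. There is no need for a maximum principle, for intermediate ranges of $U$, or for a division into cases.

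\section{Proof of the lower bound for $U$}

Throughout, $u$ is a $C^2$ solution of \eqref{e:eq}, with $f$ and $\lambda$ as in Theorem \ref{t:main}. Let $S$ be the unit sphere (two points when $n=1$), and write $\int_S v$ for $\int_S v(r\theta)\,d\theta$. As in \cite{CM1}, set
\begin{align}
	I(r)=r^{1-n}\int_{\partial B_r}u^2=\int_S u^2\,,\qquad
	D(r)=r^{2-n}\int_{\partial B_r}u\,u_r=r\int_S u\,u_r\,.
\end{align}
The frequency $U=D/I$ is defined on the open set where $I>0$. On this set $w=\sqrt I$ is $C^2$, and
\begin{align} \label{e:wprime}
	w\,w'=\int_S u\,u_r\,,\qquad U=\frac{r\,w'}{w}\,.
\end{align}
Frequency functions originate with Almgren, \cite{A}, cf.\ \cite{GL}; Bernstein, \cite{B}, used them for drift Laplacians on conical ends.

The equation enters only through the next lemma. It is the linear form of \eqref{e:riccati}, and it rests on the same use of the Cauchy-Schwarz inequality as in \cite{CM1}. Second order inequalities for $L^2$ means go back to Carleman, \cite{C}.

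\begin{Lem} \label{l:sub}
Wherever $w>0$ and $w'\geq0$, we have
\begin{align} \label{e:sub}
	\cL\,w=w''+\left(\frac{n-1}{r}-\frac r2\right)w'\geq-\lambda\,w\,.
\end{align}
\end{Lem}

\begin{proof}
By \eqref{e:wprime} and Cauchy-Schwarz, $(w')^2\leq\int_S u_r^2$. Differentiating the first identity in \eqref{e:wprime} therefore gives $w\,w''\geq\int_S u\,u_{rr}$. In polar coordinates, \eqref{e:eq} reads
\begin{align*}
	u_{rr}=\left(f'-\frac{n-1}{r}\right)u_r-\frac{\Delta_S\,u}{r^2}-V\,u\,.
\end{align*}
Multiply by $u$ and integrate over $S$. Since $\int_S u\,\Delta_S\,u\leq0$ and $V\leq\lambda$, we get
\begin{align*}
	w\,w''\geq\left(f'-\frac{n-1}{r}\right)w\,w'-\lambda\,w^2\,.
\end{align*}
Now divide by $w$ and use $f'\,w'\geq\frac r2\,w'$.
\end{proof}

\subsection{Two Wronskians}

Given constants $a$ and $b$, define
\begin{align}
	W_1&=r^{n+b-2}\,\e^{-r^2/4}\,w\,(U-b)\,,\\
	W_2&=r^{-a-2}\,w\left(U-\frac{r^2}{2}+n+a\right).
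\end{align}
These are the Wronskians $r^{n-1}\,\e^{-r^2/4}\,(w'\phi-w\,\phi')$ of Sturm's comparison method, \cite[Chapter XI]{H}, for $\phi=r^b$ and $\phi=r^{-n-a}\,\e^{r^2/4}$. Both choices come from the classical asymptotics of the radial eigenvalue equation, which is a form of Kummer's equation; cf.\ \cite{B}, \cite{CLB}. All we need is the following computation.

\begin{Lem} \label{l:wronski}
Wherever $w>0$, we have
\begin{align}
	W_1'&=r^{n+b-1}\,\e^{-r^2/4}\left\{\cL\,w+\left(\frac b2-\frac{b\,(b+n-2)}{r^2}\right)w\right\},\\
	W_2'&=r^{-a-1}\left\{\cL\,w+\left(\frac a2-\frac{(a+2)\,(a+n)}{r^2}\right)w\right\}.
\end{align}
\end{Lem}

\begin{proof}
Since $w\,U=r\,w'$, this is the product rule applied to
\begin{align*}
	W_1&=\e^{-r^2/4}\left(r^{n+b-1}\,w'-b\,r^{n+b-2}\,w\right),\\
	W_2&=r^{-a-1}\,w'+(a+n)\,r^{-a-2}\,w-\tfrac12\,r^{-a}\,w\,. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
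Replacing $\epsilon$ by $\min\{\epsilon,\delta\}$, we may assume that $\epsilon\leq\delta$. Set
\begin{align*}
	a=2\,\lambda+\epsilon\,,\qquad b=2\max\{0,\lambda\}+\delta\,,
\end{align*}
so that $b\geq a$ and $b>0$. Choose $r_1>0$ with
\begin{align*}
	r_1^2\geq\max\left\{2\,|a|\,,\ \frac{4\,b\,(b+n-2)}{\epsilon}\,,\ \frac{4\,(a+2)\,(a+n)}{\epsilon}\right\}.
\end{align*}
Since $\frac b2-\lambda\geq\frac a2-\lambda=\frac\epsilon2$, Lemmas \ref{l:sub} and \ref{l:wronski} give
\begin{align} \label{e:mono}
	W_1'\geq0\qquad\text{and}\qquad W_2'\geq\frac{\epsilon}{4\,r}\,r^{-a}\,w
\end{align}
at every $r\geq r_1$ where $w$ and $w'$ are positive.

Suppose that $\bar r\geq r_1$ and $U(\bar r)\geq b$. Then $w$ and $w'$ are positive at $\bar r$. Let $[\bar r,s)$ be the maximal interval on which both stay positive. On this interval $W_1\geq W_1(\bar r)\geq0$, so $U\geq b$. If $s$ were finite, then we would have $w(s)\geq w(\bar r)>0$ and, by continuity, $s\,w'(s)\geq b\,w(s)>0$, contradicting maximality. Thus $U\geq b$ and \eqref{e:mono} hold on all of $[\bar r,\infty)$.

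Multiply $u$ by a constant so that $w(\bar r)=\bar r^{\,a}$; this does not change $U$. Since $r\,w'/w=U\geq a$, we have $w\geq r^a$ for $r\geq\bar r$. Moreover, as $\bar r^2\geq2\,|a|$,
\begin{align*}
	W_2(\bar r)=\frac{U(\bar r)+n+a}{\bar r^2}-\frac12>-1\,.
\end{align*}
Integrating the second inequality in \eqref{e:mono} now gives
\begin{align*}
	W_2(r)>-1+\frac\epsilon4\,\log\frac{r}{\bar r}\qquad\text{for all } r\geq\bar r\,.
\end{align*}
Hence $W_2(r)>0$ for all $r\geq\e^{4/\epsilon}\,\bar r$, which is \eqref{e:main}.
\end{proof}

The proof never integrates over a ball, and it uses \eqref{e:eq} only after multiplying by $u$. Theorem \ref{t:main} therefore holds, with the same constants, for any $C^2$ function on $\{|x|\geq\bar r\}$ that satisfies $u\,\cL_f\,u\geq-\lambda\,u^2$; this type of hypothesis is used in \cite{CM2}.

\begin{thebibliography}{CM2}

\bibitem[A]{A} F. J. Almgren, Jr., \emph{Dirichlet's problem for multiple valued functions and the regularity of mass minimizing integral currents}, Minimal submanifolds and geodesics (Tokyo, 1977), North-Holland, 1979, 1--6.

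\bibitem[B]{B} J. Bernstein, \emph{Asymptotic structure of almost eigenfunctions of drift Laplacians on conical ends}, Amer. J. Math. 142 (2020); arXiv:1708.07085.

\bibitem[C]{C} T. Carleman, \emph{Sur une in\'egalit\'e diff\'erentielle dans la th\'eorie des fonctions analytiques}, C. R. Acad. Sci. Paris 196 (1933), 995--997.

\bibitem[CLB]{CLB} M. Chen, J. Li and Y. Bi, \emph{The asymptotic behavior of quasi-harmonic functions and eigenfunctions of the drift Laplacian}, arXiv:2001.01023.

\bibitem[CM1]{CM1} T. H. Colding and W. P. Minicozzi II, \emph{Sharp frequency bounds for eigenfunctions of the Ornstein-Uhlenbeck operator}, Calc. Var. Partial Differential Equations 57 (2018), no. 5, Paper No. 138; arXiv:1709.07405.

\bibitem[CM2]{CM2} T. H. Colding and W. P. Minicozzi II, \emph{Optimal growth bounds for eigenfunctions}, arXiv:2109.04998. See also \emph{Singularities of Ricci flow and diffeomorphisms}, Publ. Math. IH\'ES 142 (2025), 75--152.

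\bibitem[GL]{GL} N. Garofalo and F.-H. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. 35 (1986), 245--268.

\bibitem[H]{H} P. Hartman, \emph{Ordinary differential equations}, Wiley, New York, 1964.

\end{thebibliography}

\end{document}
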